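\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Exf}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the optimal sub-Gaussian normalisation\\
for randomised monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a randomised monotone function with values in $[0,1]$ and effective
sample size $x$, McDiarmid's inequality holds uniformly in the argument
once the deviation is enlarged by a suitable factor. Anton and Tourky showed
that the best such factor, $\sqrt{U_{\mathcal M}(x)}$, satisfies
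\[
  \left|\sqrt{U_{\mathcal M}(x)}-\sqrt{\log_4 x}\right|
  \le 2\min\left\{1,\frac{2\ln(\e+\ln x)}{\sqrt{\ln x}}\right\},
  \qquad x>1\,.
\]
We give a short proof, with the same constants and on the same range.
The lower bound comes from a staircase of truncated random walks and the
central limit theorem. The upper bound is a union bound.

\medskip
\noindent\emph{MSC2020:} Primary 60E15; secondary 60F05.

\noindent\emph{Keywords:} bounded differences, randomised monotone functions,
effective sample size, truncated random walks.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Massart~\cite{massart}, the largest deviation of an empirical
distribution function from its mean obeys the same tail bound that
Hoeffding's inequality~\cite{hoeffding} gives at one point. Anton and
Tourky~\cite{AT} found that for general randomised monotone functions
uniformity has a logarithmic cost, and they determined its sharp constant.
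The purpose of this note is to simplify the proof of their theorem.

We keep their notation. Let $Z=(Z_1,\dots,Z_n)$ have independent components
and take values in a product $\mathcal Z=\prod_{i=1}^n\mathcal Z_i$ of
measurable spaces. If $f\colon\mathcal Z\times\mathbb R\to[0,1]$ is measurable
in its first argument and non-decreasing in its second, then
$f_Z(t):=f(Z,t)$ is a \emph{randomised monotone function}. The class of all
these, for arbitrary $n$, $\mathcal Z$ and $Z$, is denoted by $\mathcal M$.

Let $c_i(f)$ be the supremum of $|f(z,t)-f(z',t)|$ over all $t$ and all
$z,z'$ that agree outside coordinate $i$. The \emph{effective sample size} is
\[
  \eta_f:=\Bigl(\sum_{i=1}^n c_i(f)^2\Bigr)^{-1}\in(0,\infty]\,.
\]
When it is finite, McDiarmid's inequality~\cite{mcdiarmid} states that
\begin{equation}\label{eq:mcd}
  \PP\left\{\sqrt{\eta_f}\,\bigl(f_Z(t)-\Exf{f_Z(t)}\bigr)\ge\varepsilon\right\}
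  \le \e^{-2\varepsilon^2},
  \qquad t\in\mathbb R,\ \varepsilon>0\,.
\end{equation}
Consider the functions $U\colon\mathbb R_+\to\mathbb R_+$ such that
\begin{equation}\label{eq:U}
  \PP\left\{\sqrt{\eta_f}\,\sup_{t\in\mathbb R}\bigl|f_Z(t)-\Exf{f_Z(t)}\bigr|
  \ge\varepsilon\sqrt{U(\eta_f)}\right\}\le 2\e^{-2\varepsilon^2}
\end{equation}
whenever $f_Z\in\mathcal M$, $\eta_f<\infty$ and $\varepsilon>0$. Their
pointwise infimum is $U_{\mathcal M}$.

\begin{theorem}[Main theorem; Anton and Tourky~\cite{AT}]\label{thm:main}
If $x>1$, then
\[
  \left|\sqrt{U_{\mathcal M}(x)}-\sqrt{\log_4 x}\right|
  \le 2\min\left\{1,\frac{2\ln(\e+\ln x)}{\sqrt{\ln x}}\right\}\,.
\]
\end{theorem}

Our proof relies on two outside results: inequality~\eqref{eq:mcd}, and the
central limit theorem for independent fair signs. It also recovers the
sharper upper estimate of \cite[Theorem~4]{AT}; see~\eqref{eq:asym}.

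For the lower bound we borrow from \cite[Lemma~3.1 and Section~7.1]{AT} the
idea of making $m$ sums of $n$ random signs monotone by adding a
deterministic drift. There the effective sample size is as large as $nm^2$,
so $n$ must be balanced against $x$. That balance calls for covering codes,
finite-sample binomial estimates, an interpolation between integer
parameters, and a second construction for $x\le4^{111}$. The new step here is
to \emph{truncate} the sums. The drift needed then does not depend on $n$, and
we can let $n\to\infty$ while the effective sample size stays exactly equal
to $x$. What remains is a question about $m$ independent Gaussian variables.
This passage to the limit, with a fixed number of independent walks, is
familiar from lower bounds for prediction with expert
advice~\cite{experts,CL}.

For the upper bound, the argument in \cite{AT} uniformises the mean function,
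estimates the expected supremum by convex gauges, and applies concentration
to the supremum. We instead split the line according to the value of the mean
and add up the pointwise tails. This is the classical bracketing proof of the
Glivenko--Cantelli theorem \cite[Section~2.4]{vdVW}; our observation is only
that it already gives the sharp constant.

Section~\ref{sec:prelim} rescales the problem. Sections~\ref{sec:lower}
and~\ref{sec:upper}, which are independent of each other, contain the two
bounds, and Section~\ref{sec:main} returns to the original scale.

\section{Preliminaries}\label{sec:prelim}

For $f_Z\in\mathcal M$ with $\eta_f=x<\infty$, put
\[
  X_f(t):=2\sqrt x\,\bigl(f_Z(t)-\Exf{f_Z(t)}\bigr),
  \qquad D_f:=\sup_{t\in\mathbb R}|X_f(t)|\,.
\]
As noted in \cite{AT}, $D_f$ is measurable. Indeed, wherever the mean function
is continuous, monotonicity gives $X_f(t-)\le X_f(t)\le X_f(t+)$. The supremum
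may therefore be restricted to the rationals and the countably many
discontinuities of the mean.

Call $k>0$ \emph{admissible at $x$} if every $f_Z\in\mathcal M$ with
$\eta_f=x$ satisfies
\begin{equation}\label{eq:adm}
  \PP\{D_f\ge\lambda k\}\le 2^{1-\lambda^2},
  \qquad\text{for all }\lambda>1\,.
\end{equation}
Let $K(x)$ be the infimum of the numbers admissible at $x$.

\begin{lemma}\label{lem:scale}
For every $x>0$,
\[
  \sqrt{U_{\mathcal M}(x)\ln4}=K(x)\le2\sqrt x\,.
\]
\end{lemma}

\begin{proof}
Since $D_f\le2\sqrt x$, the number $2\sqrt x$ is admissible. The substitutions
$k=\sqrt{U(x)\ln4}$ and $\varepsilon=\frac12\lambda\sqrt{\ln4}$ turn
\eqref{eq:U} into the inequality in \eqref{eq:adm}, which is automatic for
$\lambda\le1$. Condition \eqref{eq:U} constrains each value $U(x)$ separately
and is preserved when that value increases, so the two infima correspond.
\end{proof}

\section{The lower bound}\label{sec:lower}

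On the new scale, the lower bound takes the following form.

\begin{theorem}\label{thm:lower}
Let $x>1$ and $r:=\sqrt{\ln x}$. Then
\[
  K(x)\ge r-\frac73\min\left\{1,\frac{2\ln(\e+r^2)}{r}\right\}\,.
\]
\end{theorem}

\subsection{A staircase of truncated walks}

Let $G$ be a standard Gaussian variable.

\begin{lemma}\label{lem:stair}
If $0<s\le\sqrt x$ and $q:=\PP\{|G|\ge s\}$, then
\[
  K(x)\ge s-\frac{s^2}{q\sqrt x}\,.
\]
\end{lemma}

\begin{proof}
\emph{The construction.}
Set $m:=\lfloor\sqrt x/s\rfloor\ge1$, and partition $\mathbb R$ into non-empty
intervals $J_1,\dots,J_m$, numbered from left to right. Let $n\ge s^{-2}$ be
odd, and let $Z_1,\dots,Z_n$ be independent and uniform on $\{-1,1\}^m$. For
$1\le j\le m$ define
\[
  S_j(z):=\frac1{\sqrt n}\sum_{i=1}^n z_{ij},
  \qquad
  T_j(z):=\max\bigl\{-s,\min\{s,S_j(z)\}\bigr\}\,,
\]
and
\[
  f(z,t):=\frac{(2j-1)s+T_j(z)}{2\sqrt x},\qquad t\in J_j\,.
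\]
The numerator lies between $2(j-1)s$ and $2js$, and $ms\le\sqrt x$. Hence
$f_Z\in\mathcal M$.

Changing $z_i$ moves each $T_j$ by at most $2/\sqrt n$. This amount is
attained when the other $n-1$ signs in $S_j$ cancel, because $1/\sqrt n\le s$.
Thus $c_i(f)=1/\sqrt{nx}$, and $\eta_f=x$ for every such $n$.

The variables $T_j(Z)$ are independent and symmetric. In particular
$X_f(t)=T_j(Z)$ on $J_j$, and
\[
  \PP\{D_f\ge s\}=1-(1-q_n)^m,\qquad q_n:=\PP\{|S_1(Z)|\ge s\}\,.
\]

\emph{The limit.}
Every $k$ admissible at $x$ satisfies
\[
  k\ge s\,\PP\{D_f\ge s\}\,.
\]
This is clear if $k\ge s$. Otherwise it follows from \eqref{eq:adm} with
$\lambda=s/k$, since $2^{\lambda^2-1}\ge4^{\lambda-1}\ge\lambda$ for
$\lambda>1$. Now let $n\to\infty$ through odd integers, with $x$, $s$ and $m$
fixed. The central limit theorem gives $q_n\to q$, so
\[
  K(x)\ge s-s(1-q)^m\,.
\]
Finally, $(m+1)q(1-q)^m\le1$, because the left side is the probability of
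exactly one success in $m+1$ independent trials. As $m+1>\sqrt x/s$, we obtain
$(1-q)^m\le s/(q\sqrt x)$.
\end{proof}

\subsection{The truncation level}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\delta:=\min\{1,2\ln(\e+r^2)/r\}$. If $r\le2$, then $\delta=1$ and the
asserted lower bound is negative. Suppose that $r>2$, and take
\[
  s:=r-2\delta\,,
\]
so that $0<s<r<\sqrt x$. We first check that
\begin{equation}\label{eq:delta}
  \delta\,\e^{r\delta/2}\ge3s\,.
\end{equation}
If $\delta=1$, the left side is $\e^2\e^{s/2-1}\ge\e^2s/2\ge3s$. If
$\delta<1$, it is $\delta(\e+r^2)\ge\delta r^2=2r\ln(\e+r^2)\ge3r$, because
$\ln(\e+4)>3/2$.

Next, on $[s,r-\delta]$, an interval of length $\delta$, the Gaussian density
is at least its value at $r-\delta$. Using $\sqrt x=\e^{r^2/2}$, then
$\delta\le1$ and $\pi\e<18$, and then \eqref{eq:delta}, we find
\[
  q\sqrt x
  \ge\sqrt{\frac2\pi}\;\delta\,\e^{r\delta-\delta^2/2}
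  \ge\frac{\delta\,\e^{r\delta}}3
  \ge\frac{3s^2}{\delta}\,.
\]
Lemma~\ref{lem:stair} now gives $K(x)\ge s-\delta/3=r-7\delta/3$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In the other direction the residual is smaller.

\begin{theorem}\label{thm:upper}
Let $x>1$ and $r:=\sqrt{\ln x}$. Then
\[
  K(x)\le r+\frac73\min\left\{1,\frac{\ln(\e+r^2)}{r}\right\}\,.
\]
\end{theorem}

\subsection{A union bound over levels of the mean}

\begin{lemma}\label{lem:grid}
If $x>1$ and $0<h\le1$, then
\[
  K(x)\le h+\sqrt{\ln x+2\ln(4/h)}\,.
\]
\end{lemma}

\begin{proof}
Fix $f_Z\in\mathcal M$ with $\eta_f=x$, and $v>0$. Write
$Y(t):=2\sqrt x\,f_Z(t)$ and $\mu(t):=\Exf{Y(t)}$, so that $X_f=Y-\mu$. Set
$N:=\lfloor2\sqrt x/h\rfloor$ and
\[
  I_j:=\{t\in\mathbb R\colon (j-1)h\le\mu(t)<jh\},\qquad 1\le j\le N\,.
\]
If $X_f(t)>h+v$, then $\mu(t)<2\sqrt x-h<Nh$, so $t$ belongs to some $I_j$,
and $Y(t)>jh+v$. Therefore
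\[
  \Bigl\{\sup_t X_f(t)>h+v\Bigr\}
  \subseteq\bigcup_{j=1}^N\ \bigcup_{t\in I_j}\{Y(t)>jh+v\}\,.
\]
For $t\in I_j$ we have $\mu(t)<jh$, so the event $\{Y(t)>jh+v\}$ has
probability at most $\e^{-v^2/2}$ by~\eqref{eq:mcd}. These events increase
with $t$. Their union over a non-empty $I_j$ is thus an increasing union along
a cofinal sequence in $I_j$, and it obeys the same bound.

The function $1-f_Z(-t)$ also belongs to $\mathcal M$ and has effective sample
size $x$, so the same argument controls $\sup_t(-X_f(t))$. Adding the $2N$
bounds gives
\[
  \PP\{D_f>h+v\}\le A\,\e^{-v^2/2},\qquad A:=\frac{4\sqrt x}{h}>2\,.
\]
Put $k:=h+\sqrt{2\ln A}$. For every $\lambda>1$,
\[
  \PP\{D_f\ge\lambda k\}
  \le\PP\bigl\{D_f>h+\lambda\sqrt{2\ln A}\bigr\}
  \le A^{1-\lambda^2}\le2^{1-\lambda^2}\,.
\]
So $k$ is admissible at $x$, which is the claim.
\end{proof}

\subsection{The mesh}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
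For $r\le1$ the minimum equals $1$, and, as in \cite{AT}, the trivial bound
$K(x)\le2\sqrt x$ suffices. Indeed, the convex function $2\e^{r^2/2}-r$ takes
the values $2$ and $2\sqrt\e-1$ at the ends of $[0,1]$, and both are below
$7/3$.

For $r>1$, Lemma~\ref{lem:grid} with $h=1$ gives
\[
  K(x)\le1+\sqrt{r^2+3}\le r+2\,.
\]
With $h=1/r$ it gives
\[
  K(x)\le\frac1r+\sqrt{r^2+2\ln(4r)}
  \le r+\frac{\ln(4\e r)}r
  \le r+\frac{2\ln(\e+r^2)}r\,,
\]
because $4\e r\le4\e r^2\le(\e+r^2)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:scale},
\[
  \sqrt{U_{\mathcal M}(x)}-\sqrt{\log_4x}
  =\frac{K(x)-\sqrt{\ln x}}{\sqrt{\ln4}}\,.
\]
Since $\ln4>1.38>(7/6)^2$, Theorems~\ref{thm:lower} and~\ref{thm:upper} yield,
for all $x>1$,
\begin{equation}\label{eq:asym}
\begin{aligned}
  -2\min\left\{1,\frac{2\ln(\e+\ln x)}{\sqrt{\ln x}}\right\}
  &\le\sqrt{U_{\mathcal M}(x)}-\sqrt{\log_4x}\\
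  &\le2\min\left\{1,\frac{\ln(\e+\ln x)}{\sqrt{\ln x}}\right\}\,.
\end{aligned}
\end{equation}
This contains Theorem~\ref{thm:main}.\qed

\begin{remark}
The infimum $U_{\mathcal M}$ itself satisfies \eqref{eq:U}. For each $x>0$,
Lemma~\ref{lem:stair} with small $s$ shows that $K(x)>0$. Condition
\eqref{eq:adm} says that $\PP\{D_f\ge v\}\le2^{1-v^2/k^2}$ for all $v>0$, and
this survives the limit $k\downarrow K(x)$.
\end{remark}

\begin{remark}
The longer construction in \cite{AT} gives something beyond
Theorem~\ref{thm:main}: its examples can be realised as empirical distribution
functions of stratified data. Truncation destroys this additive structure, so
our examples show sharpness in $\mathcal M$ but not in that subclass.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AT}
T.~Anton and R.~Tourky.
The optimal sub-Gaussian normalisation for randomised monotone functions.
arXiv:2312.01265.

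\bibitem{experts}
N.~Cesa-Bianchi, Y.~Freund, D.~Haussler, D.~P.~Helmbold, R.~E.~Schapire and
M.~K.~Warmuth (1997).
How to use expert advice.
\emph{Journal of the ACM} \textbf{44}, 427--485.

\bibitem{CL}
N.~Cesa-Bianchi and G.~Lugosi (2006).
\emph{Prediction, Learning, and Games}.
Cambridge University Press.

\bibitem{hoeffding}
W.~Hoeffding (1963).
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association} \textbf{58}, 13--30.

\bibitem{massart}
P.~Massart (1990).
The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{The Annals of Probability} \textbf{18}, 1269--1283.

\bibitem{mcdiarmid}
C.~McDiarmid (1989).
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, London Mathematical Society Lecture
Note Series \textbf{141}, 148--188. Cambridge University Press.

\bibitem{vdVW}
A.~W.~van der Vaart and J.~A.~Wellner (1996).
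\emph{Weak Convergence and Empirical Processes}.
Springer, New York.

\end{thebibliography}

\end{document}
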